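# A Runge-Kutta Method for Differential Equations Driven by Fractional Brownian Motion Converging with Almost Order $H$ in Wasserstein Distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** For differential equations with non-commutative noise driven by a fractional Brownian motion with Hurst index $H\in(1/4,1/2)$, the known implementable schemes have order at most $2H-1/2$. This order tends to zero as $H\downarrow 1/4$. An explicit derivative-free Runge-Kutta method is constructed that samples the solution path with error $\varepsilon$ at cost $\mathcal O(\varepsilon^{-1/H-\eta})$, for any $\eta>0$. The error is measured in the $p$-Wasserstein distance for the uniform norm. The method replaces the unresolved Lévy areas by independent Gaussian variables and inserts them, unscaled, into the stage values. The number of function evaluations per step is therefore linear in the dimension of the noise. Two lower bounds complete the result: the order $H$ cannot be improved, and no approximation from linear functionals of the driving process exceeds the order $2H-1/2$.

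## 1 Introduction

A fractional Brownian motion (fBm) with Hurst index $H>1/4$ has a canonical rough path lift [3], so the equations it drives are well posed. Their numerical solution is harder than in the Brownian case. Taylor schemes contain iterated integrals of the fBm, and no exact sampling method for these is known.

For this reason, implementable schemes use only increments of the fBm. A simplified Milstein scheme was proposed in [5]. The order $2H-1/2$, up to an arbitrarily small loss, was proved pathwise in [8] and in $L^p$-norm in [1]. Euler and Runge-Kutta schemes are treated in [13, 18], and a recent analysis of piecewise linear approximations of signatures is given in [12]. The order $2H-1/2$ is already exact for the usual discretizations of the Lévy area [16]. For $H<1/2$ it is smaller than the order $H$ with which the fBm itself can be approximated. The resulting cost is $\varepsilon^{-10}$ for $H=0.3$ and $\varepsilon^{-50}$ for $H=0.26$.

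For Brownian motion, the analogous restriction can be avoided if one asks only for a sample whose law is close to that of the solution. Wiktorsson [21] replaces the tail of a Fourier series for the Lévy area by a Gaussian variable. Davie [4] and Flint and Lyons [7] couple schemes with simplified areas to the exact solution. These arguments rely on independent increments. To our knowledge it has remained open whether any implementable scheme exceeds the order $2H-1/2$ for general equations with $H<1/2$.

We answer this question and determine the best possible order. For every $H\in(1/4,1/2)$, the solution path can be sampled with any order below $H$, measured against the total cost. Up to an arbitrarily small loss in the exponent, the equation is thus no more expensive than its driving process.

The method truncates a Fourier series of the $m$-dimensional fBm and adds $m(m-1)/2$ independent noises along the Lie brackets of the vector fields. The bracket terms are evaluated with the device of Rößler [19], which builds on [11]: the areas enter the stage values without scaling, and the evaluations are combined with constant weights of sum zero. All brackets together then require only $2m$ additional evaluations and no derivatives.

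Several other ideas are borrowed. The Gaussian tail is due to [21], and the use of a coarse-to-fine coupling to [4]. Brownian motions are known to arise as limits in law of rescaled high-frequency fractional areas [10, 16]. The reduction to four levels of the signature follows [8]. The main new step is a quantitative coupling of the areas, one frequency band at a time, that is accurate enough to control every level of the signature.

Section 2 describes the setting, and Section 3 contains the method and the convergence theorem. Cost and lower bounds are the subject of Section 4, and Section 5 explains the design. The proofs are collected in Section 6.

## 2 Setting and Assumptions

Let $H\in(1/4,1/2)$ and let $X$ be an $m$-dimensional fBm with canonical lift $\mathbf X$. By self-similarity we may fix the horizon $T=1/2$. We consider the rough differential equation

$$
\mathrm dY_t=\sum_{k=1}^m V_k(Y_t)\,\mathrm d\mathbf X^k_t,\qquad Y_0=y_0\in\mathbb R^d,\quad t\in[0,T]. \tag{2.1}
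$$

The vector fields $V_k$ are assumed to be smooth and bounded, with bounded derivatives of all orders. Neither commutativity nor ellipticity is required. The error of a random continuous path $\hat Y$ is

$$
\mathcal W_p(Y,\hat Y)=\inf\Big(\mathrm E\sup_{0\le t\le T}|Y_t-\hat Y_t|^p\Big)^{1/p},
$$

where the infimum runs over all couplings of the two laws.

### 2.1 A Fourier Expansion of the Driving Process

Let $\mathbb T=\mathbb R/\mathbb Z$ and $e_j(t)=e^{2\pi \mathrm i jt}$. A white noise on $\mathbb T$ is a series $\sum_{j\in\mathbb Z}\xi_je_j$ in which $\xi_{-j}=\overline{\xi_j}$ and the variables $\xi_0$, $\sqrt2\operatorname{Re}\xi_j$, $\sqrt2\operatorname{Im}\xi_j$, $j\ge1$, are independent and standard normal. Define

$$
f_j=H2^{2-2H}+2H(1-2H)\int_0^{1/2}t^{2H-2}(1-\cos 2\pi jt)\,\mathrm dt .
$$

The first summand equals $2H(1-2H)\int_{1/2}^\infty t^{2H-2}\,\mathrm dt$. Extending the integral to $(0,\infty)$ and integrating the remaining cosine term by parts gives, with some $C_H>0$,

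$$
f_j=C_H|j|^{1-2H}+\mathcal O(|j|^{-1}),\qquad f_j\asymp(1+|j|)^{1-2H}. \tag{2.2}
$$

For independent white noises $\xi^1,\dots,\xi^m$ let

$$
\dot x_n^k(t)=\sum_{|j|\le n}\sqrt{f_j}\,\xi^k_je_j(t),\qquad x_n(0)=0. \tag{2.3}
$$

The limit of $x_n$ is an fBm on $[0,T]$. Indeed, $g(t)=|t|^{2H}-f_0t^2$ satisfies $g'(1/2)=0$, and two integrations by parts show that its Fourier coefficients on $[-1/2,1/2]$ are $-2f_j/(2\pi j)^2$ for $j\ne0$. Hence an increment of the limit over a length $t\le 1/2$ has variance

$$
f_0t^2+\sum_{j\neq0}\frac{2f_j(1-\cos2\pi jt)}{(2\pi j)^2}=t^{2H}.
$$

Periodic representations of this type appear in [14, 20]. From now on we take $X=\lim_n x_n$.

## 3 The Runge-Kutta Method

Let $n$ be a power of two. Besides $x_n$, the method uses an antisymmetric matrix-valued process $B_n$ with

$$
\dot B_n^{lk}(t)=\sigma_n\sum_{|j|\le n}\chi^{lk}_je_j(t)\quad(l<k),\qquad \sigma_n^2=\sum_{|j|>n}\frac{f_j^2}{(2\pi j)^2}. \tag{3.1}
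$$

Here the $\chi^{lk}$ are white noises, independent of each other and of $x_n$. Since $H>1/4$, the series for $\sigma_n^2$ converges, and $\sigma_n^2\asymp n^{1-4H}$.

Fix $\kappa\in(0,1)$ and an explicit Runge-Kutta tableau $(a_{ii'},b_i,c_i)$ for ordinary differential equations, with $c_i=\sum_{i'}a_{ii'}$, with $s_*$ stages and of order $q\ge2/\kappa$. Let $M=\lceil n^{1+\kappa}\rceil$, $\tau=T/M$ and $t_\nu=\nu\tau$. The method is given by $\hat Y_0=y_0$ and

$$
\hat Y_{t_{\nu+1}}=\hat Y_{t_\nu}+\sum_{i=1}^{s_*}b_iK_i, \tag{3.2a}
$$

with stages

$$
\begin{aligned}
U_i&=\hat Y_{t_\nu}+\sum_{i'<i}a_{ii'}K_{i'},\\
U_i^{k,\pm}&=U_i\pm\sum_{l=1}^mV_l(U_i)\,\tau\dot B_n^{lk}(t_\nu+c_i\tau),\\
K_i&=\sum_{k=1}^m\Big(V_k(U_i)\,\tau\dot x_n^k(t_\nu+c_i\tau)+\tfrac12V_k(U_i^{k,+})-\tfrac12V_k(U_i^{k,-})\Big).
\end{aligned} \tag{3.2b}
$$

The piecewise linear interpolant of these values is denoted by $\hat Y^n$.

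### 3.1 Convergence of the Method

**Theorem 3.1.** *Under the assumptions of Section 2, there is a probability space carrying $X$ and, for every power of two $n$, a pair $(x_n,B_n)$ with the law given by (2.3) and (3.1), such that for every $p\ge1$*

$$
\Big(\mathrm E\sup_{0\le t\le T}|Y_t-\hat Y^n_t|^p\Big)^{1/p}\le C\,n^{-H+2\kappa}
$$

*with $C$ independent of $n$. In particular, $\mathcal W_p(Y,\hat Y^n)\le Cn^{-H+2\kappa}$.*

The proof occupies Sections 6.1–6.4. The coupling is needed only for the analysis. An implementation draws independent normal variables.

**Corollary 3.2.** *For every Lipschitz functional $\varphi$ on $C([0,T];\mathbb R^d)$ we have $|\mathrm E\varphi(Y)-\mathrm E\varphi(\hat Y^n)|\le C\operatorname{Lip}(\varphi)\,n^{-H+2\kappa}$. On the space of Theorem 3.1 there is also a random variable $\Theta$, with moments of all orders, such that $\sup_t|Y_t-\hat Y^n_t|\le\Theta n^{-H+3\kappa}$ for all $n$.*

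The first claim is the case $p=1$. For the second, let $\Theta$ be the sum of $n^{H-3\kappa}\sup_t|Y_t-\hat Y_t^n|$ over all powers of two.

## 4 Computational Cost and Lower Bounds

### 4.1 The Cost of One Sample

We count evaluations of scalar functions, normal variables and arithmetic operations. The deterministic numbers $f_j$ and $\sigma_n$ are regarded as precomputed.

One sample needs $3s_*dmM$ scalar function evaluations and $(2n+1)m(m+1)/2$ normal variables. For each node $c_i$, the values of $\dot x_n$ and $\dot B_n$ follow from fast Fourier transforms of length $2M$. This gives $\mathcal O(s_*m^2M(d+\log M)+s_*^2dM)$ arithmetic operations.

Since $\kappa$ is arbitrary, the error $\varepsilon$ is reached at cost $\mathcal O(\varepsilon^{-1/H-\eta})$ for any $\eta>0$. The table compares the exponents of $1/\varepsilon$, omitting arbitrarily small losses.

| $H$ | 0.45 | 0.4 | 1/3 | 0.3 | 0.26 |
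|---|---|---|---|---|---|
| Schemes based on increments | 2.5 | 3.33 | 6 | 10 | 50 |
| Method (3.2) | 2.22 | 2.5 | 3 | 3.33 | 3.85 |

### 4.2 Lower Bounds

Neither row of the table can be improved.

**Proposition 4.1.** *Let $d=m=2$, $V_1(y)=(1,0)$, $V_2(y)=(0,\sin y^1)$ and $y_0=0$. There is $c>0$ such that the following holds for all $n\in\mathbb N$.*

*i) If $G$ is a measurable function of $n$ fixed elements of the closed linear span of the variables $X_t^k$, then $\|Y_T^2-G\|_{L^2(\Omega)}\ge c\,n^{1/2-2H}$.*

*ii) If $\hat Y$ takes its values in a fixed $n$-dimensional subspace of $C([0,T];\mathbb R^2)$, then $\mathcal W_2(Y,\hat Y)\ge c\,n^{-H}$.*

The proof is given in Section 6.5. Results related to i) are known for the Lévy area when $H=1/2$ [6] and, for equidistant samples, when $H>1/2$ [15]. Part i) does not contradict Theorem 3.1, because under the coupling $B_n$ depends nonlinearly on infinitely many Fourier coefficients of $X$.

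## 5 Discussion of the Design of the Method

The omitted part $X-x_n$ has amplitude $n^{-H}$, but its Lévy area has the larger size $n^{1/2-2H}$. On time scales above $1/n$ this area resembles a Brownian motion with variance $\sigma_n^2$ per unit time. Method (3.2) is accordingly a discretization of

$$
\dot y=\sum_kV_k(y)\,\dot x_n^k+\sum_{k,l}DV_k(y)V_l(y)\,\dot B_n^{lk}. \tag{5.1}
$$

The sharp frequency cutoff matters here. With it, the mixed areas of $x_n$ and $X-x_n$ have little low-frequency content and need not be simulated.

The second sum in (5.1) has the form of a Milstein term. As in [19], the sum over $l$ is formed first and placed in the argument of $V_k$. The one-sided difference of the two-stage scheme in [19] would leave remainders of total size $\tau|\dot B_n|^2\approx n^{1-4H-\kappa}$. For $H<1/3$ and small $\kappa$ this exceeds $n^{-H}$. The weights $\pm\frac12$ leave only $\tau^2|\dot B_n|^3\lesssim n^{1-6H}$, which is sufficient in the whole range.

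The results are asymptotic. The constants depend on $H$, $\kappa$, $d$ and $m$, and no numerical experiments are reported. We do not determine the optimal order at a single fixed time, which may exceed $H$.

## 6 Appendix. Proofs

### 6.1 Notation and Results from the Literature

In Sections 6.1–6.4, the letters $n$, $N$ and $J$ denote powers of two, and $h=1/n$. For a path $w$ we write $w_{st}=w_t-w_s$.

The norm of $L^2(\mathbb T)$ is $\|\cdot\|$, and $\int F\,\mathrm dw$ means $\int_{\mathbb T}F\dot w\,\mathrm du$. The projection onto the frequencies $|j|\le i$ is $\Pi_i$, with $\Pi_i=0$ for $i<0$. We put $F_1=\Pi_1F$ and $F_J=(\Pi_J-\Pi_{J/2})F$ for $J\ge2$.

For a random quantity $\Xi$ and a deterministic quantity $b$, we write

$$
\Xi\prec b\quad\text{if}\quad\|\Xi\|_{L^p(\Omega)}\le C_{p,\epsilon}\,n^\epsilon b\quad\text{for all }p\ge1,\ \epsilon>0 .
$$

The constant must be independent of $n$, $N$, $J$, all times and all deterministic test functions. Such bounds may be multiplied, summed and integrated. They also survive maxima over polynomially many indices.

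On Gaussian polynomials of fixed degree all $L^p$-norms are equivalent. By Bernstein's inequality, a trigonometric polynomial of degree $\mathcal O(n)$ is bounded by twice its maximum over $\mathcal O(n)$ equidistant points. For the random trigonometric polynomials below, a pointwise variance bound therefore gives a $\prec$-bound on the supremum.

Let $\omega=\omega^1+\omega^2+\dots$ be a smooth path with $\omega^r\in(\mathbb R^m)^{\otimes r}$. Its signature $S(\omega)$ solves $\partial_tS_{st}=S_{st}\otimes\dot\omega_t$ with $S_{ss}=1$. It satisfies Chen's relation $S_{st}=S_{su}\otimes S_{ut}$, and its level $r$ is

$$
S^r(\omega)_{st}=\sum_{i\ge1}\ \sum_{r_1+\dots+r_i=r}\ \int_{s<u_1<\dots<u_i<t}\mathrm d\omega^{r_1}_{u_1}\otimes\dots\otimes\mathrm d\omega^{r_i}_{u_i}. \tag{6.1}
$$

Fix $\alpha$ with $1/4<\alpha<\min(H,1/3)$. For a weakly geometric rough path $\mathbf x$ let

$$
\|\mathbf x\|_\alpha=\max_{r\le3}\sup_{s<t}\big(|\mathbf x^r_{st}|/|t-s|^{r\alpha}\big)^{1/r}.
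$$

We use three known results.

**(F1)** [3], [9, Chapter 15, in particular Section 15.5.3]. The Hölder norms of $\mathbf X$ with exponents below $H$ have moments of all orders. The rough paths $S(x_N)$ converge to $\mathbf X$ in the $1/\alpha$-variation metric, in every $L^p$. Consequently $S^r(x_N)_{st}\to\mathbf X^r_{st}$ in every $L^p$, for every $r$.

The convergence statement is the theorem on orthonormal expansions of Gaussian rough paths, applied to (2.3) over a full period. It requires a covariance of finite $1/(2H)$-variation. This holds because the limit is an fBm on each arc of length $1/2$, and the mixed second derivative of its covariance is bounded away from the diagonal of $\mathbb T^2$.

**(F2)** [9, Corollary 10.15 and Theorem 10.26]. Let $\Phi^{\mathbf x}_{t,s}$ be the flow of (2.1) driven by $\mathbf x$. For every $K\ge3$, uniformly in $y$,

$$
\Big|\Phi^{\mathbf x}_{t,s}(y)-y-\sum_{r=1}^K\sum_{k_1,\dots,k_r}(V_{k_1}\cdots V_{k_r}\mathrm{id})(y)\,\mathbf x_{st}^{k_1\dots k_r}\Big|\le C_K\big(\|\mathbf x\|_\alpha|t-s|^\alpha\big)^{K+1}.
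$$

Moreover, $\operatorname{Lip}\Phi^{\mathbf x}_{t,s}\le C$ whenever $\|\mathbf x\|_\alpha|t-s|^\alpha\le1$.

**(F3)** [2]. The variable $\Lambda=\sup_{s\le t}\operatorname{Lip}\Phi^{\mathbf X}_{t,s}$ has moments of all orders. (The bound on the Jacobian in [2] does not depend on the starting point or the starting time.)

Since $B_n$ is antisymmetric, $S(x_n+B_n)$ is weakly geometric. Its flow is the flow of (5.1), because the solution of (5.1) has the expansion in (F2) with a remainder $\mathcal O(|t-s|^2)$.

### 6.2 Coupling the Areas of One Frequency Band

Consider the band $\mathcal B_n=\{j:n<|j|\le2n\}$ and define

$$
Z^k=\sum_{j\in\mathcal B_n}\frac{\sqrt{f_j}}{2\pi\mathrm ij}\,\xi_j^ke_j,\qquad \dot A^{lk}=\tfrac12(Z^l\dot Z^k-\dot Z^lZ^k),\qquad \mu_n=\sum_{j\in\mathcal B_n}\frac{f_j^2}{(2\pi j)^2}.
$$

Then $\dot x_{2n}=\dot x_n+\dot Z$ and $\mu_n\asymp h^{4H-1}$. We begin with a quantitative form of block Gram–Schmidt orthogonalization.

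**Lemma 6.1.** *Let $\{0\}=E_{1/2}\subset E_1\subset E_2\subset E_4\subset\dots\subset E_n$ be finite-dimensional Euclidean spaces, let $L\colon E_n\to L^2(\mathbb T)$ be linear, and set*

$$
\delta_J=\sup\big\{\,|\|LF\|^2-1|:F\in E_J,\ \|F\|=1\big\}.
$$

*There is an isometry $\tilde L\colon E_n\to L^2(\mathbb T)$, depending measurably on $L$, such that*

$$
\|(L-\tilde L)F\|\le4(1+\|L\|)\,\delta_J\|F\|\qquad\text{for all }F\in E_J\ominus E_{J/2}.
$$

*Proof.* We treat the blocks in increasing order. Suppose that $\delta_J\le1/4$, and let $\pi$ be the orthogonal projection onto $LE_{J/2}$. For a unit vector $F\in E_J\ominus E_{J/2}$ and any $F'\in E_{J/2}$,

$$
|\langle LF,LF'\rangle|\le\delta_J\|F'\|\le2\delta_J\|LF'\|.
$$

Thus $\|\pi LF\|\le2\delta_J$. The restriction $L'$ of $(1-\pi)L$ to the block therefore satisfies $\|L'^*L'-I\|\le\delta_J+4\delta_J^2\le2\delta_J$.

On this block put $\tilde L=L'(L'^*L')^{-1/2}$. This is an isometry with $\|\tilde L-L'\|\le2\delta_J$, and its range is orthogonal to the earlier ranges. This proves the bound.

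The numbers $\delta_J$ are nondecreasing. Once $\delta_J>1/4$, every isometric continuation satisfies the bound. A measurable one is obtained by orthogonalizing a fixed basis of $L^2(\mathbb T)$ against the earlier ranges. ∎

**Lemma 6.2.** *There is an antisymmetric process $G_n$, constructed from the variables $\xi^k_j$ with $j\in\mathcal B_n$ and from independent auxiliary variables, with the following properties. The derivatives $\dot G_n^{lk}$, $l<k$, are independent, and each has the law of $\sqrt{\mu_n}\,\Pi_n\chi$ for a white noise $\chi$. For deterministic $F\in L^2(\mathbb T)$,*

$$
\int F\,\mathrm d(A-G_n)\prec h^{2H}\sum_{J\le4n}J^{1/2}\|F_J\|. \tag{6.2}
$$

*Proof. Step 1: reduction to Wiener integrals.* Let $W^k=\sum_jw^k_je_j$ be the white noise with $w_j^k=\xi^k_j$ for $j\in\mathcal B_n$ and with new independent coefficients elsewhere. For $l<k$ put

$$
\zeta^l=\sum_{j\in\mathcal B_n}\frac{f_j}{2\pi\mathrm ij}\,w^l_je_j,\qquad\dot\Gamma^{lk}=\Pi_n(\zeta^lW^k).
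$$

Let $|j|\le n$. The $j$-th Fourier coefficients of $\dot A^{lk}$ and $\dot\Gamma^{lk}$ are linear combinations of the orthonormal products $w^l_{j_1}w^k_{j_2}$ with $j_1+j_2=j$. The respective coefficients are

$$
\frac{\sqrt{f_{j_1}f_{j_2}}}{4\pi\mathrm i}\Big(\frac1{j_1}-\frac1{j_2}\Big)\mathbf 1_{\{j_1,j_2\in\mathcal B_n\}}\qquad\text{and}\qquad\frac{f_{j_1}}{2\pi\mathrm ij_1}\mathbf 1_{\{j_1\in\mathcal B_n\}} .
$$

If both indices lie in $\mathcal B_n$, they have opposite signs, and by (2.2) the two coefficients differ by at most $Ch^{2H}|j|/n$. There are at most $2n$ such pairs. For at most $2|j|$ pairs only $j_1$ lies in $\mathcal B_n$, and then the difference is at most $Ch^{2H}$.

Hence the $j$-th Fourier coefficient of $\dot A^{lk}-\dot\Gamma^{lk}$ has variance at most $Ch^{4H}|j|$. The same bound holds for $n<|j|\le4n$, where only $\dot A^{lk}$ contributes and the variance is at most $Cnh^{4H}$. Higher coefficients vanish, and different coefficients are orthogonal. So (6.2) holds with $\Gamma$ in place of $G_n$.

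*Step 2: orthogonalization.* Fix $k\ge2$ and condition on $W^1,\dots,W^{k-1}$. Let $E_J$ be the space of tuples $F=(F^l)_{l<k}$ of real trigonometric polynomials of degree at most $J$, with the $L^2$-norm, and let

$$
LF=\mu_n^{-1/2}\sum_{l<k}F^l\zeta^l.
$$

Since $\mathrm E(\zeta^l_t)^2=\mu_n$, we have $\|L\|\prec1$. For $F\in E_J$,

$$
\|LF\|^2-\|F\|^2=\sum_{l,l'<k}\int_{\mathbb T}F^lF^{l'}\,\Pi_{2J}\big(\mu_n^{-1}\zeta^l\zeta^{l'}-\mathbf 1_{\{l=l'\}}\big)\,\mathrm du .
$$

At each point, the projected function is a centered Gaussian quadratic form with $\mathcal O(Jn)$ coefficients of size $\mathcal O(1/n)$. Its variance is $\mathcal O(J/n)$, and therefore $\delta_J\prec(J/n)^{1/2}$.

Take $\tilde L$ from Lemma 6.1. Define the trigonometric polynomials $\dot G_n^{lk}$, $l<k$, of degree at most $n$ by

$$
\sum_{l<k}\int F^l\,\mathrm dG_n^{lk}=\sqrt{\mu_n}\,\langle W^k,\tilde LF\rangle,\qquad F\in E_n .
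$$

As $\tilde L$ is an isometry, their conditional law is the required one. They are thus independent of $W^1,\dots,W^{k-1}$, and hence of the entries constructed for smaller $k$.

The process $\Gamma$ satisfies the same identity with $L$ in place of $\tilde L$. On the block $E_J\ominus E_{J/2}$, the difference is therefore conditionally a centered Gaussian variable whose standard deviation is

$$
\prec\sqrt{\mu_n}\,(J/n)^{1/2}\|F\|\asymp h^{2H}J^{1/2}\|F\|.
$$

Summation over $J$ proves (6.2). ∎

We carry out this construction for all bands, with independent auxiliary variables. For $n\le N\le\infty$ let

$$
\dot B_{n,N}=\sum_{n\le n'<N}\Pi_n\dot G_{n'},
$$

where $n'$ runs over powers of two. Then $B_{N,N}=0$, and $B_{n,N}$ is independent of $x_n$. Since $\sum_{n'\ge n}\mu_{n'}=\sigma_n^2$, the process $B_n=B_{n,\infty}$ has the law (3.1). This is the coupling in Theorem 3.1.

### 6.3 Estimates for the Signatures

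Let $N$ be finite and write $S_n=S(x_n+B_{n,N})$. Throughout this section, $0\le s<t\le T$ and $\ell=t-s$.

**Proposition 6.3.** *For every $r\ge1$, uniformly in $N$,*

$$
S^r_{n;st}\prec\ell^{rH}\qquad(n\le N), \tag{I$_r$}
$$

$$
S^r_{2n;st}-S^r_{n;st}\prec h^H(\ell+h)^{(r-1)H}\qquad(n<N). \tag{II$_r$}
$$

Fix $n<N$ and abbreviate $x=x_n$, $B=B_{n,N}$ and $B'=B_{2n,N}$. The three objects $x$, $(Z,G_n)$ and $B'$ are independent, and $\dot B=\Pi_n\dot B'+\dot G_n$. By (2.2),

$$
\|Z\|_\infty\prec h^H,\qquad\|\dot x\|_\infty+\|\dot Z\|_\infty\prec h^{H-1},\qquad\|\dot B\|_\infty+\|\dot B'\|_\infty\prec h^{2H-1}. \tag{6.3}
$$

We remove $Z$ from the first level by a conjugation, as is usual in averaging theory. Let

$$
\hat S_{st}=e^{Z_s}\otimes S_{2n;st}\otimes e^{-Z_t}.
$$

Differentiating in $t$ shows that $\hat S=S(\theta)$, where

$$
\dot\theta=e^{\operatorname{ad}Z}(\dot x+\dot B')+\sum_{i\ge1}\frac{i}{(i+1)!}(\operatorname{ad}Z)^i\dot Z .
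$$

In particular $\theta^1=x$, and

$$
\begin{aligned}
\dot\theta^2&=\dot B'+[Z,\dot x]+\dot A,\\
\dot\theta^3&=[Z,\dot B']+\tfrac12(\operatorname{ad}Z)^2\dot x+\tfrac13(\operatorname{ad}Z)^2\dot Z,\\
\dot\theta^4&=\tfrac12(\operatorname{ad}Z)^2\dot B'+\tfrac16(\operatorname{ad}Z)^3\dot x+\tfrac18(\operatorname{ad}Z)^3\dot Z .
\end{aligned}
$$

Set $D=\theta^2-B$. The proof of Proposition 6.3 needs two lemmas.

**Lemma 6.4.** *Let $F$ be a random element of $L^2(\mathbb T)$ that is a function of $x$, with $\|F\|\prec b$ and $\|F_J\|\prec b_J$. Then*

$$
\int F\,\mathrm dD\prec h^{2H}\sum_{J\le4n}J^{1/2}b_J. \tag{6.4}
$$

*Moreover, there are deterministic linear maps $T_3$ and $T_4$ of norm $\mathcal O(h^{2H})$ such that*

$$
\int F\,\mathrm d(\theta^3-T_3x)\prec h^{3H-1/2}b,\qquad\int F\,\mathrm d(\theta^4-T_4B')\prec h^{4H-1/2}b. \tag{6.5}
$$

*Proof.* We have

$$
\dot D=(1-\Pi_n)\dot B'+(\dot A-\dot G_n)+[Z,\dot x],
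$$

which is a trigonometric polynomial of degree at most $4n$. Condition on $x$. The first term is Gaussian, with orthogonal Fourier coefficients of variance $\mathcal O(nh^{4H})$ supported in $\mathcal B_n$. It therefore satisfies (6.4). The second term is covered by Lemma 6.2.

For the third term, $\int F_JZ^l\dot x^k\,\mathrm du$ is conditionally a centered Gaussian variable. Its standard deviation is at most

$$
Ch^{H+1/2}\,\|(1-\Pi_n)(F_J\dot x^k)\|\le Ch^{H+1/2}\,\|F_J\|\,\|(1-\Pi_{n-J})\dot x^k\|_\infty .
$$

The last function consists of $\mathcal O(J)$ modes of variance $\mathcal O(h^{2H-1})$, so its supremum is $\prec J^{1/2}h^{H-1/2}$. This proves (6.4).

For (6.5) we condition on $(x,B')$. At a fixed time, $Z$ and $\dot Z$ are independent centered Gaussian vectors, and the variance of $Z^k$ is a constant of size $\mathcal O(h^{2H})$. Thus the conditional means of $\dot\theta^3$ and $\dot\theta^4$ have the form $T_3\dot x$ and $T_4\dot B'$.

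The linear maps from the underlying white noise to $Z$ and to $\dot Z$ have $L^2$-operator norms $\mathcal O(h^{H+1/2})$ and $\mathcal O(h^{H-1/2})$. By (6.3), the partial derivatives of the polynomial $\dot\theta^r$ with respect to $Z$ and $\dot Z$ are $\prec h^{(r-1)H-1}$ and $\prec h^{(r-1)H}$, respectively, in supremum norm. The gradient of $\int F\,\mathrm d\theta^r$ with respect to the white noise is therefore $\prec h^{rH-1/2}b$. The Gaussian Poincaré inequality $\|g-\mathrm Eg\|_{L^p}\le C_p\|\nabla g\|_{L^p}$, see [17], gives (6.5). ∎

For the indicator $F$ of an interval we have $\|F_J\|\le CJ^{-1/2}$. Hence (6.4) gives, for all $u<v$ in $[0,T]$,

$$
D_{uv}\prec h^{2H}. \tag{6.6}
$$

**Lemma 6.5.** *For $\ell\ge h$,*

$$
\int_s^t\theta^2_{su}\otimes\mathrm d\theta^2_u-\int_s^tB_{su}\otimes\mathrm dB_u\prec h^H\ell^{3H}.
$$

*Proof.* Let $R$ be $\theta^2$ or $B$. We index its entries above the diagonal by two-element sets $P,Q\subset\{1,\dots,m\}$. Up to sign, the entry $Q=\{l,k\}$ of $\dot\theta^2$ is

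$$
\dot B'^{lk}+Z^l\dot x^k-\dot x^lZ^k+\tfrac12(Z^l\dot Z^k-\dot Z^lZ^k).
$$

Condition on all components of $(x,Z)$ except the $k$-th, and on all entries of $B'$ except $Q$. Let $F$ be measurable with respect to these data, with $\|F\|\prec b$. Then the integral of $F$ against this entry is conditionally a centered Gaussian variable. The map from the white noise to $\dot x$ has the same operator norm bound as the map to $\dot Z$. So (6.3) and the operator norms in the preceding proof give

$$
\int F\,\mathrm dR^Q\prec h^{2H-1/2}b. \tag{6.7}
$$

For $R=B$ the same bound holds when $F$ is a function of the other entries of $B$. In particular, in both cases,

$$
R_{uv}\prec h^{2H-1/2}|v-u|^{1/2}. \tag{6.8}
$$

The part of $\int_s^tR^P_{su}\,\mathrm dR^Q_u$ that is symmetric in $(P,Q)$ equals $\frac12R^P_{st}R^Q_{st}$. By (6.6) and (6.8), its values for the two choices of $R$ differ by $\prec h^{4H-1/2}\ell^{1/2}\le h^H\ell^{3H}$.

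The antisymmetric part vanishes for $P=Q$. For $P\ne Q$, on an interval $I=[v,w]$, it is

$$
\mathcal A_I(R)=\tfrac12\int_v^w(R^P_{vu}-R^P_{uw})\,\mathrm dR_u^Q .
$$

Halve $[s,t]$ repeatedly until the pieces have a length $\rho\asymp(h\ell)^{1/2}$. The sum of $\mathcal A_I(R)$ over these pieces has the form $\int F\,\mathrm dR^Q$, where $F$ is a function of $R^P$. By (6.8), $\|F\|\prec h^{2H-1/2}(\rho\ell)^{1/2}$. Choosing $k\in Q\setminus P$, we may apply (6.7), and obtain

$$
\sum_I\mathcal A_I(R)\prec h^{4H-1}(\rho\ell)^{1/2}\asymp h^{4H-3/4}\ell^{3/4}.
$$

If $I$ has the halves $I_-$ and $I_+$, then

$$
\mathcal A_I=\mathcal A_{I_-}+\mathcal A_{I_+}+\tfrac12\big(R^P_{I_-}R^Q_{I_+}-R^Q_{I_-}R^P_{I_+}\big).
$$

By (6.6) and (6.8), the values of the last term for the two choices of $R$ differ by $\prec h^{4H-1/2}|I|^{1/2}$. The sum over all intervals that were halved is $\prec h^{4H-1/2}\ell\rho^{-1/2}\asymp h^{4H-3/4}\ell^{3/4}$. Finally, since $H>1/4$,

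$$
h^{4H-3/4}\ell^{3/4}=h^H\ell^{3H}(h/\ell)^{3H-3/4}\le h^H\ell^{3H}.\qquad∎
$$

*Proof of Proposition 6.3. Step 1: short intervals.* For $\ell\le2h$, (6.1) and the bounds on $\dot x$ and $\dot B$ in (6.3) give (I$_r$), because $\ell h^{iH-1}\le C\ell^{iH}$ for $i=1,2$. Applied to $n$ and $2n$, this gives (II$_r$) for $\ell\le h$.

*Step 2: (II$_r$) implies (I$_r$).* Let $\ell>2h$, and let $n_0$ be the smallest power of two with $n_0\ge1/\ell$. Step 1 applies to $S_{n_0}$. Adding the differences (II$_r$) for $n_0\le n'<n$ gives

$$
S^r_{n;st}\prec\ell^{rH}+n_0^{-H}\ell^{(r-1)H}\le2\ell^{rH}.
$$

It remains to prove (II$_r$) for $\ell\ge h$, assuming both statements at all lower levels. We repeatedly use the inequality

$$
h^{2H-1/2}\ell^{1/2}\le\ell^{2H}. \tag{6.9}
$$

*Step 3: levels one and two.* Every term of $\hat S^r-S^r_{2n}$ contains a factor $Z_s$ or $Z_t$, and it involves $S_{2n}$ only at lower levels. Hence

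$$
\hat S^r_{st}-S^r_{2n;st}\prec h^H\ell^{(r-1)H},
$$

and it suffices to compare $\hat S$ with $S_n$. At level one they agree. At level two they differ by $D_{st}\prec h^{2H}$. This proves (II$_1$) and (II$_2$).

We also have $B_{uv}\prec|v-u|^{2H}$, by (6.3) for $v-u\le h$ and by (6.8) and (6.9) otherwise. Together with (I$_1$) and (I$_2$), this shows that for all $u<v$

$$
x_{uv}\prec|v-u|^H,\qquad S^2(x)_{uv}\prec|v-u|^{2H}. \tag{6.10}
$$

*Step 4: levels three and four.* We call $F$ a weight of degree one if it vanishes outside $[s,t]$ and, for $u\in[s,t]$, equals a component of $x_{su}$ or $x_{ut}$. Weights of degree two are defined in the same way from $S^2(x)_{su}$, $S^2(x)_{ut}$ and $x_{su}\otimes x_{ut}$.

By (6.10) and Chen's relation, a weight of degree $a$ satisfies $F_u\prec\ell^{aH}$ and $F_u-F_v\prec\ell^{(a-1)H}|u-v|^H$ on $[s,t]$. Taking the two jumps into account, we get for all $z>0$

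$$
\|F\|\prec\ell^{aH+1/2},\qquad\|F(\cdot+z)-F\|\prec\ell^{aH+1/2-H}z^H .
$$

The choice $z=1/(2J)$ and Parseval's identity yield $\|F_J\|\prec\ell^{aH+1/2-H}J^{-H}$. For $J=1$ this follows from the bound on $\|F\|$. Since $1/2-H\le H$, (6.4) gives

$$
\int F\,\mathrm dD\prec h^{2H}\ell^{aH}(\ell/h)^{1/2-H}\le h^H\ell^{(a+1)H}. \tag{6.11}
$$

By (6.1), with all integrals taken over $u\in[s,t]$,

$$
\hat S^3_{st}-S^3_{n;st}=\theta^3_{st}+\int x_{su}\otimes\mathrm dD_u+\int\mathrm dD_u\otimes x_{ut}.
$$

The two integrals are covered by (6.11). By (6.5) and (6.9),

$$
\theta^3_{st}\prec h^{3H-1/2}\ell^{1/2}+h^{2H}\ell^H\le2h^H\ell^{2H}.
$$

This proves (II$_3$). At level four,

$$
\begin{aligned}
\hat S^4_{st}-S^4_{n;st}={}&\theta^4_{st}+\int x_{su}\otimes\mathrm d\theta^3_u+\int\mathrm d\theta^3_u\otimes x_{ut}\\
&+\int S^2(x)_{su}\otimes\mathrm dD_u+\int x_{su}\otimes\mathrm dD_u\otimes x_{ut}+\int\mathrm dD_u\otimes S^2(x)_{ut}\\
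&+\int\theta^2_{su}\otimes\mathrm d\theta^2_u-\int B_{su}\otimes\mathrm dB_u .
\end{aligned}
$$

The second line is covered by (6.11), and the third by Lemma 6.5.

In the first line we use (6.5). Since $B'_{st}\prec h^{2H-1/2}\ell^{1/2}$, we get $\theta^4_{st}\prec h^{4H-1/2}\ell^{1/2}$. In the two integrals, the contribution of $T_3x$ is a linear function of $S^2(x)_{st}$ and is $\prec h^{2H}\ell^{2H}$. The remaining contribution is $\prec h^{3H-1/2}\ell^{H+1/2}$. By (6.9), each of these three bounds is at most $h^H\ell^{3H}$. This proves (II$_4$).

*Step 5: higher levels.* Let $r\ge5$ and $\Delta=S_{2n}-S_n$. For an interval $I$ with halves $I_\pm$, Chen's relation gives

$$
\Delta^r_I=\Delta^r_{I_-}+\Delta^r_{I_+}+\sum_{i=1}^{r-1}\big(\Delta^i_{I_-}\otimes S^{r-i}_{2n;I_+}+S^i_{n;I_-}\otimes\Delta^{r-i}_{I_+}\big).
$$

For $|I|\ge h$ the last sum is $\prec h^H|I|^{(r-1)H}$. Halve $[s,t]$ until the lengths lie in $(h/2,h]$, where Step 1 applies. Summing over the lengths $\rho=\ell,\ell/2,\dots$ that occur, we obtain

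$$
\Delta^r_{st}\prec\sum_\rho\frac\ell\rho\,h^H\rho^{(r-1)H}\le Ch^H\ell^{(r-1)H},
$$

because $(r-1)H\ge4H>1$. ∎

### 6.4 Proof of Theorem 3.1

*Step 1: the driving signals.* Sum (II$_r$) over all powers of two from $n$ to $N/2$, and let $N\to\infty$. Then $S_N=S(x_N)$ converges to $\mathbf X$ by (F1). The finitely many Fourier coefficients of $\dot B_{n,N}$ converge to those of $\dot B_n$ in every $L^p$. For $\mathbf x_n=S(x_n+B_n)$ we obtain

$$
\mathbf X^r_{st}-\mathbf x^r_{n;st}\prec h^H\quad(r\ge1),\qquad\|\mathbf x_n\|_\alpha\prec1. \tag{6.12}
$$

The second bound follows from (I$_r$) and Kolmogorov's criterion for rough paths [9, Appendix A].

*Step 2: the local error.* Let $\tilde\Phi$ be the flow of (5.1), let $g(t,y)$ be the right-hand side of (5.1), and let $\Psi_{t,s}$ be the numerical map between grid points. Taylor expansion in (3.2b) gives, uniformly in the starting point,

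$$
K_i=\tau g(t_\nu+c_i\tau,U_i)+\mathcal O\big((\tau\|\dot B_n\|_\infty)^3\big).
$$

The Lipschitz constant of $\tau g$ in $y$ is $\prec1$. By induction over the stages, one step of (3.2) therefore differs from one classical Runge-Kutta step for (5.1) by $\prec\tau^3h^{6H-3}$.

In the time variable $nt$, each derivative of the right-hand side of (5.1) is $\prec1$ in supremum norm, by (6.3) and Bernstein's inequality. The step size in this variable is $n\tau\le n^{-\kappa}$. The classical local error is thus $\prec(n\tau)^{q+1}$. Altogether,

$$
\sum_\nu\sup_y\big|\Psi_{t_{\nu+1},t_\nu}(y)-\tilde\Phi_{t_{\nu+1},t_\nu}(y)\big|\prec\tau^2h^{6H-3}+n^{1-\kappa q}\le h^{6H-1}+h\le2h^H. \tag{6.13}
$$

*Step 3: blocks of steps.* Group the steps into $\lceil M/n\rceil=\mathcal O(n^\kappa)$ blocks of at most $n$ steps. Each block has length at most $n^{-\kappa}$. Let $s$ be the start of a block, and let $t$ be a grid point in that block.

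On the event $\{\|\mathbf x_n\|_\alpha\le n^{\kappa\alpha}\}$, the flow $\tilde\Phi$ has Lipschitz constant at most $C$ within the block, by (F2). There $|\Psi_{t,s}-\tilde\Phi_{t,s}|$ is at most $C$ times the sum in (6.13). By (6.12), the probability of the complementary event decays faster than every power of $n$. On that event we use that both maps move each point by at most $C(\|\dot x_n\|_\infty+\|\dot B_n\|_\infty)\prec n$. Hence

$$
\sup_y|\Psi_{t,s}(y)-\tilde\Phi_{t,s}(y)|\prec h^H.
$$

Next, apply the expansion in (F2) to $\mathbf X$ and to $\mathbf x_n$, with $K$ so large that $\kappa\alpha(K+1)\ge1$. By (6.12), the two Taylor polynomials differ by $\prec h^H$, and both remainders are $\prec h$. There are only polynomially many pairs $(s,t)$, so

$$
\mathcal E:=\max_{s,t}\,\sup_y|\Psi_{t,s}(y)-\Phi^{\mathbf X}_{t,s}(y)|\prec h^H .
$$

*Step 4: the global error.* We transport the error of each block with the exact flow. By (F3),

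$$
\max_\nu|\hat Y^n_{t_\nu}-Y_{t_\nu}|\le\lceil M/n\rceil\,\Lambda\,\mathcal E\prec n^{\kappa-H}.
$$

By (F1) and (F2), the largest oscillation of $Y$ over a single step is $\prec h^H$. The bound therefore extends to the linear interpolant. Taking $\epsilon=\kappa$ in the definition of $\prec$ completes the proof. ∎

### 6.5 Proof of Proposition 4.1

Let $\psi\ne0$ be smooth with support in $(0,1)$, and let $\phi=\psi'$. For $0\le i<2n$ define $\phi_i(t)=\phi(4nt-i)$ and $\psi_i(t)=\psi(4nt-i)$. For a smooth function $g$ on $\mathbb T$ with $g(0)=0$ and $\dot g=\sum_jg_je_j$, put

$$
\xi^k(g)=\sum_j\overline{g_j}\,\xi^k_j/\sqrt{f_j}.
$$

Then $\mathrm E[X^k_t\xi^k(g)]=g(t)$. By (2.2) and Hölder's inequality, $\mathrm E\,\xi^k(g)^2\le C\|g\|^{1-2H}\|\dot g\|^{1+2H}$. For $a\in\mathbb R^{2n}$ this gives

$$
\mathrm E\,\xi^k\Big(\sum_ia_i\phi_i\Big)^2+\mathrm E\,\xi^k\Big(\sum_ia_i\psi_i\Big)^2\le Cn^{2H}|a|^2. \tag{6.14}
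$$

*i)* For $\Xi\in L^2(\Omega)$ define the $2n\times2n$ matrix

$$
\mathsf M(\Xi)_{ii'}=\mathrm E[\Xi\,\xi^1(\phi_i)\,\xi^2(\psi_{i'})].
$$

By (6.14), the Gram matrix of the products $\xi^1(\phi_i)\xi^2(\psi_{i'})$ has operator norm at most $Cn^{4H}$. The Frobenius norm therefore satisfies $|\mathsf M(\Xi)|\le Cn^{2H}\|\Xi\|_{L^2(\Omega)}$.

By (F1) and the continuity and polynomial growth of the solution map, $Y_T^2$ is the $L^2$-limit of $\int_0^T\sin(x_N^1)\,\mathrm dx_N^2$. Gaussian integration by parts and passage to the limit yield

$$
\mathsf M(Y_T^2)_{ii'}=\int_0^Te^{-t^{2H}/2}\,\phi_i(t)\,\mathrm d\psi_{i'}(t).
$$

This matrix is diagonal, and its diagonal entries are at least $e^{-1/2}\int\phi^2$.

We may assume that $G\in L^2(\Omega)$. If $\xi^1(\sum_ia_i\phi_i)$ is orthogonal to the $n$ given variables, then it is independent of $(G,\xi^2)$, and so $a^\top\mathsf M(G)=0$. Hence $\mathsf M(G)$ has rank at most $n$. It follows that $|\mathsf M(Y^2_T-G)|\ge c\sqrt n$, which proves i).

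*ii)* We have $Y^1=X^1$. Consider the linear map $\mathsf Lw=(\int w\,\mathrm d\phi_i)_{0\le i<2n}$, which satisfies $|\mathsf Lw|\le C\sqrt n\,\|w\|_\infty$. For $a\in\mathbb R^{2n}$,

$$
\mathrm E\Big[(a^\top\mathsf LX^1)\,\xi^1\Big(\sum_ia_i\psi_i\Big)\Big]=-|a|^2\int\phi^2 .
$$

By the Cauchy–Schwarz inequality and (6.14), the covariance matrix of $\mathsf LX^1$ is at least $cn^{-2H}I$. The vector $\mathsf L\hat Y^1$ lies in a fixed subspace of $\mathbb R^{2n}$ of dimension at most $n$. Projecting onto its orthogonal complement gives, under every coupling,

$$
cn\cdot n^{-2H}\le\mathrm E|\mathsf L(X^1-\hat Y^1)|^2\le Cn\,\mathrm E\|Y-\hat Y\|_\infty^2 .\qquad∎
$$
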